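\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=23 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\F{{\mathbb F}}\def\PP{{\mathbb P}}\def\Qb{\overline{\mathbb Q}}
\def\Gm{{\mathbf G}_m}\def\a{\alpha}\def\de{\delta}\def\s{\sigma}
\def\cD{{\mathcal D}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}\def\cZ{{\mathcal Z}}
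\def\Gl{\operatorname{Gl}}\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}\def\ord{\operatorname{ord}}

\title{Hodge theory of linear differential equations\\ with contiguity relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Fuchsian differential equations over $\Qb$ that depend on a parameter $\a$ and admit contiguity relations for the shift $\a\mapsto\a+1$. Suppose that the member at $\a=0$ is of geometric origin. We prove that the member at every rational $\a$ is then a $G$-operator, and that its semisimplified monodromy is a direct summand of an integral variation of Hodge structure and has a finite Galois orbit. In rank two it is of geometric origin. Neither rigidity nor an integral representation is assumed. The conclusions about monodromy hold in particular for all periodic pencils of Etingof and Varchenko defined over $\Qb$.
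\end{abstract}

\section*{Introduction}

Special functions often come in families whose parameter can be raised by one with a differential operator. With $\de=\frac{d}{dx}$, the Legendre function $P_\a(x)$ solves
$$(1-x^2)\de^2(y)-2x\de(y)+\a(\a+1)y=0$$
and satisfies the contiguity relation
$$(\a+1)P_{\a+1}=(\a+1)xP_\a+(x^2-1)\de(P_\a).$$
The same family is remarkable for an arithmetic reason. At $\a=0$ it is solved by a logarithm, at $\a=-\frac12$ by an elliptic integral, and at every rational $\a$ by periods of a family of curves. Both facts follow from an Euler integral for $P_\a$. The hypergeometric and the Knizhnik--Zamolodchikov equations behave in the same way, again because they have Euler integrals. The question of this article is whether a contiguity relation, on its own, forces the arithmetic.

Let $\s$ be the automorphism $\a\mapsto\a+1$ of $\Qb(\a,x)$. A system $\de(y)=Ay$ over this field is \emph{$\s$-integrable} if there is an invertible matrix $B$ over the same field with
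$$\de(B)+BA=\s(A)B.$$
Di Vizio, Hardouin and Wibmer built a Galois theory for the difference algebraic relations among the solutions of a linear differential equation \cite{DHW14}. They showed in \cite{DHW17} that, when the usual Galois group is almost simple, every proper relation comes from integrability with respect to a power of $\s$, over the algebraic closure. It remains to understand what kind of equations the $\s$-integrable ones are.

\medskip

A Fuchsian $\s$-integrable system has, for every $a\in\C$, a well-defined semisimplified monodromy $\cV_a$. It is a local system on an open set $U\subset\PP^1$ that does not depend on $a$. If $A(a,x)$ is defined, $\cV_a$ is the semisimplification of the monodromy of $\de(y)=A(a,x)y$.

A semisimple local system on $U$ is \emph{of geometric origin} if, after shrinking $U$, there is a smooth projective morphism $\psi\colon\mathcal X\to U$ over $\Qb$ such that all its irreducible constituents occur in $\bigoplus_iR^i\psi_*\C$. We say that it is \emph{of integral Hodge type} if it is a direct summand of the complexification of a polarizable variation of $\Z$-Hodge structure.

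\begin{mainthm}\label{thm:main}
Let $\de(y)=Ay$ be a Fuchsian $\s$-integrable system over $\Qb(\a,x)$ such that $\cV_0$ is of geometric origin. Then the following hold for every $a\in\Q$.
\begin{enumerate}
\item $\cV_a$ is of integral Hodge type.
\item For every prime $\ell$ and every isomorphism $\C\simeq\Qb_\ell$, $\cV_a$ comes from a lisse sheaf on $U_{\Qb}$. Its isomorphism class has a finite orbit under the absolute Galois group of a number field over which $U$ is defined.
\item If $A(a,x)$ is defined, then $\de(y)=A(a,x)y$ is a $G$-operator.
\item Every irreducible constituent of $\cV_a$ of rank at most two occurs in the cohomology of an abelian scheme over $U$. In particular, it is of geometric origin.
\end{enumerate}
Moreover, for every $\gamma\in\pi_1(U)$, the trace of $\gamma$ on $\cV_a$, as a function of $a\in\C$, is a Laurent polynomial in $e^{2\pi ia}$ whose coefficients are algebraic integers.
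\end{mainthm}

Some hypothesis on one member is necessary, since multiplying the solutions of an arbitrary Fuchsian equation by $x^\a$ gives a $\s$-integrable family. The hypothesis holds, for example, when the monodromy at $\a=0$ is finite or unipotent. Properties (i) and (iii) are each conjectured to characterize geometric origin, by Simpson and by Bombieri and Dwork respectively. We do not prove geometric origin itself in rank three or more, and we do not treat irregular equations.

\medskip

The closest earlier work is that of Etingof and Varchenko. They call a family
$$\nabla(s)=d-s_1B_1-\dots-s_lB_l$$
of flat connections on a trivial bundle a \emph{periodic pencil} if it is generically invariant, up to isomorphism, under each shift $s_j\mapsto s_j+1$. Their examples include the Knizhnik--Zamolodchikov, Casimir and Dunkl connections. They prove that the monodromy is algebraic in the $e^{2\pi is_j}$, and they obtain local systems defined over $\Qb$ in both the de Rham and the Betti realization \cite{EVa}. They also prove that periodic pencils are regular singular, and globally nilpotent for rational $s$ \cite{EVb}, so that the Bombieri--Dwork conjecture predicts geometric origin. We establish the Hodge-theoretic, integral and Galois-theoretic consequences of this prediction in every rank, and the prediction itself in rank two.

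\begin{maincor}\label{cor:pencil}
Let $\nabla(s)$ be a periodic pencil on a smooth connected quasi-projective variety, both defined over $\Qb$. For every $s\in\Q^l$ the semisimplified monodromy of $\nabla(s)$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thm:main}. The traces of the monodromy are Laurent polynomials in the $e^{2\pi is_j}$ whose coefficients are algebraic integers.
\end{maincor}

Combined with \cite{DHW17}, Theorem \ref{thm:main} also gives an arithmetic meaning to a drop in the dimension of the $\s$-Galois group of \cite{DHW14}.

\begin{maincor}\label{cor:galois}
Let $\de(y)=Ay$ be a Fuchsian system over $\Qb(\a,x)$. Assume that its usual Galois group $\mathcal G$ over $\overline{\Q(\a)}(x)$ is connected, almost simple and acts irreducibly. Assume also that $A(0,x)$ is defined and that its semisimplified monodromy is of geometric origin. If the $\s$-dimension of the $\s$-Galois group is smaller than $\dim\mathcal G$, then $\End(\cV)$ is of integral Hodge type whenever $\cV$ is the semisimplified monodromy of $A(a,x)$ at a rational $a$.
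\end{maincor}

Conclusions of this kind are known for \emph{rigid} local systems. On $\PP^1$ the irreducible quasi-unipotent ones are of geometric origin by Katz \cite{Kat96}. In general, Hodge structures were constructed by Simpson \cite{Sim92} and Mochizuki \cite{Moc06}, and integrality was proved under cohomological rigidity by Esnault and Groechenig \cite{EG18}. However, equations with contiguity relations need not be rigid; see \cite{HOSY} for examples with an accessory parameter.

Our starting point is that the \emph{family} is rigid once one of its members is fixed (Theorem \ref{thm:rigid}). To exploit this we pass, by the algebraic Mellin transform \cite{LS91}, to a connection on a surface. For Legendre's equation this is the connection satisfied by $\sum P_n(x)t^n=(1-2xt+t^2)^{-1/2}$. In general we construct a generating series which is a $G$-function of two variables. Di Vizio's version of Chudnovsky's theorem \cite{DV01} then shows that the connection is regular and quasi-unipotent. In this way we obtain a \emph{finite} set of local systems on the surface. Simpson's circle action and the counting of $\ell$-adic companions of Esnault and Groechenig both turn out to apply to this set.

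\medskip

Section \ref{sec:members} contains the basic properties of $\s$-integrable equations, and Section \ref{sec:rigid} the rigidity theorem. The Mellin transform is treated in Section \ref{sec:mellin} and the $G$-function in Section \ref{sec:G}. In Section \ref{sec:finite} we study the finite set of local systems. The three results above are proved in Section \ref{sec:proofs}.

\section{$\s$-integrable equations and their members}\label{sec:members}

In this section we define the members of a $\s$-integrable family and bound its growth in the parameter.

Throughout, $k$ is $\Qb$ or $\C$, and $K=k(\a,x)$. We identify the system $\de(y)=Ay$ with the differential module $M=K^r$, $\nabla=\de-A$. It is \emph{Fuchsian} if all its singular points on $\PP^1$ over $k(\a)$ are regular. A \emph{$\s$-structure} is a $\s$-semilinear bijection $\tau$ of $M$ that commutes with $\nabla$. The formula $\tau=B^{-1}\s$ identifies $\s$-structures with the matrices $B$ of the introduction. We write $M(a)$ for the system with matrix $A(a,x)$. A local system is \emph{quasi-unipotent} if its local monodromies along the boundary of a normal crossings compactification have only roots of unity as eigenvalues.

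\begin{rem}\label{rem:generic}
The module $M$ is defined over $k_0(\a,x)$ for a countable field $k_0\subset\C$. Call $a\in\C$ \emph{generic} if it is transcendental over $k_0$. Then $M(a)$ arises by extension of constants along $k_0(\a)\to\C$. Hence $M$ is Fuchsian, non-singular at a given point, semisimple, or absolutely irreducible if and only if $M(a)$ is. Similarly, two modules are isomorphic if and only if they become so at a generic $a$.
\end{rem}

\subsection{Specialization}

\begin{lemma}\label{lem:spec}
Let $M$ be $\s$-integrable.
\begin{enumerate}
\item There are $f\in k[x]\smallsetminus\{0\}$ and a basis in which $A$, $B$ and $B^{-1}$ have entries in $k(\a)[x,1/f]$.
\item For every $a\in k$ there is a $\nabla$-stable lattice in $M$ over the valuation ring of $K$ at $\a=a$. The composition factors of its reduction depend only on $a$ modulo $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
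The non-apparent singularities of $M$ on the affine line over $k(\a)$ form a finite $\s$-stable set. An irreducible polynomial in $k[\a,x]$ with finite $\s$-orbit up to scalars does not involve $\a$. So $M$ extends to a connection on a projective, hence free, $k(\a)[x,1/f]$-module for some $f\in k[x]$. The matrices $B^{\pm1}$ solve linear systems that are non-singular where $f\neq0$, so they have no poles there. This proves (i).

This basis spans a stable lattice at all but finitely many $a$. The map $\tau$ carries a stable lattice at $a+1$ to a stable lattice at $a$ with isomorphic reduction. To compare two stable lattices at $a$ we may assume that $(\a-a)\Lambda\subset\Lambda'\subset\Lambda$. Then both reductions are extensions of the two modules $\Lambda/\Lambda'$ and $\Lambda'/(\a-a)\Lambda$.
\end{proof}

In the situation of (i) we say that $M$ is \emph{non-singular on} $U=\operatorname{Spec}k[x,1/f]$. We denote by $M_a$ the semisimplification of the reduction in (ii). If $M$ is Fuchsian, then so is $M(a)$ for all but finitely many $a$, by Fuchs' criterion. Hence every $M_a$ is Fuchsian. For $a\in\C$ we let $\cV_a=\cV_a(M)$ be the local system of horizontal sections of $M_a$ on $U(\C)$. The trace of $\gamma\in\pi_1(U)$ on $\cV_a$ is periodic in $a$ and holomorphic off the finitely many poles of $A$ in $\a$. It is therefore entire.

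\begin{lemma}\label{lem:irred}
Let $M$ be $\s$-integrable. There is a $d\geq1$ such that every composition factor of $M$ is $\s^d$-integrable. The composition factors are absolutely irreducible.
\end{lemma}
\begin{proof}
The shift permutes the isomorphism classes of composition factors, which gives $d$. If $M'$ is one of them, $\End(M')$ is a finite dimensional division algebra over $k(\a)$, hence a field by Tsen's theorem. Conjugation by a $\s^d$-structure extends $\s^d$ to this field. Its branch locus over $k(\a)$ is thus finite and stable under $\a\mapsto\a+d$, so it is contained in $\{\infty\}$. Therefore $\End(M')=k(\a)$. Since $M'$ stays semisimple under extension of constants, it stays irreducible.
\end{proof}

\subsection{Growth in the parameter}

We shall use the following classical lemma twice.

\begin{lemma}\label{lem:cyclic}
Let $v$ be a discrete valuation on a differential field, with valuation ring $O$ and uniformizer $u$, such that $\de(O)\subset O$ and $\de(u)=0$. Let $e$ be a cyclic vector of a differential module, with $\nabla^re+b_1\nabla^{r-1}e+\dots+b_re=0$, and set $\kappa=\max(0,\max_i-v(b_i)/i)$.

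After adjoining a root of $u$, the lattice $\Lambda$ with basis $(u^\kappa\nabla)^ie$, $0\leq i<r$, is stable under $u^\kappa\nabla$. If $\kappa>0$, then $u^\kappa\nabla$ induces a linear map on the reduction of $\Lambda$ which is not nilpotent. In particular, a $\nabla$-stable lattice exists if and only if $\kappa=0$.
\end{lemma}
\begin{proof}
The matrix of $u^\kappa\nabla$ is the companion matrix of $X^r+\sum u^{i\kappa}b_iX^{r-i}$. If $\kappa>0$ and a $\nabla$-stable lattice exists, the powers of $u^\kappa\nabla$ tend to zero, which is incompatible with a non-zero eigenvalue on the reduction.
\end{proof}

\begin{prop}\label{prop:growth}
A $\s$-integrable module has a basis in which $A$ has at most a simple pole along $\a=\infty$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cyclic} with $u=1/\a$. If $\kappa\leq1$, the basis $(u\nabla)^ie$ is as required. Assume that $\kappa>1$, and extend scalars to Laurent series in a root of $u$ over $\overline{k(x)}$. The shift acts $\overline{k(x)}$-linearly on this field.

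Let $\omega\neq0$ be an eigenvalue of $u^\kappa\nabla$ on the reduction of $\Lambda$, of multiplicity $m$. By the splitting lemma \cite[Ch.~VII]{Was65}, $\Lambda=\Lambda'\oplus\Lambda''$ with both summands stable under $u^\kappa\nabla$, where $\Lambda'$ lifts the generalized $\omega$-eigenspace. The span $M'$ of $\Lambda'$ is the set of vectors on which the powers of $u^\kappa\nabla-\omega$ tend to zero. Since $\s(u^\kappa)/u^\kappa\equiv1$ modulo $u$, the lattice $\tau(\Lambda')$ is again stable under $u^\kappa\nabla$, and $\omega$ is the only eigenvalue on its reduction. Hence $\tau(M')=M'$.

Let $w$ generate $\bigwedge^m\Lambda'$, and write $\nabla w=cw$ and $\tau w=bw$. The leading term of $c$ is $m\omega\a^\kappa$, so that of $\s(c)-c$ is $m\kappa\omega\a^{\kappa-1}$. But $\nabla\tau=\tau\nabla$ gives $\s(c)-c=\de(b)/b$, which has no pole at $\a=\infty$. This is a contradiction.
\end{proof}

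\section{Rigidity of $\s$-integrable families}\label{sec:rigid}

In this section $k=\C$. We show that a $\s$-integrable family cannot be deformed while one member is kept fixed. The idea is that a deformation would have to degenerate somewhere. It would then degenerate at almost all integer values of $\a$, and these values are all equivalent to the fixed one.

\begin{thm}\label{thm:rigid}
Let $\cW$ be a semisimple local system on $U$. Consider the Fuchsian $\s$-integrable modules that are non-singular on $U$ and such that all constituents of $\cV_0$ occur in $\cW$. They give rise to only countably many families $(\cV_a)_{a\in\C}$.
\end{thm}
\begin{proof}
Choose matrices $W_i$ over $\cO(U)$ for the Fuchsian systems that correspond to the constituents of $\cW$. A module as in the statement yields a tuple $(A,B,h,n_0,P)$ with the following properties.
\begin{itemize}
\item $\de(B)+BA=\s(A)B$, the polynomial $h\in\C[\a]$ is monic, and $hA$, $hB$, $hB^{-1}$ have entries in $\cO(U)[\a]$.
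\item $h(n)\neq0$ for all integers $n\geq n_0$.
\item $P\in\Gl_r(\cO(U))$ is a gauge transformation that takes $A(n_0,x)$ to a block triangular matrix whose diagonal blocks are among the $W_i$.
\end{itemize}
Fix $r$, $n_0$, the sequence of blocks and bounds for all degrees, and weaken the second property to $h(n_0)\neq0$. The tuples then form an algebraic variety. So all tuples lie on countably many irreducible varieties, and two points of an irreducible variety lie in the image of a smooth connected curve.

It is therefore enough to consider an algebraic family of tuples over a smooth connected curve $C$, one member of which has the second property. For $\gamma\in\pi_1(U)$, let $\chi(c,a)$ be the trace of the monodromy of $A_c(a,x)$ along $\gamma$. We must show that $\chi$ does not depend on $c$. It is holomorphic where $h_c(a)\neq0$ and periodic in $a$. As $h$ is monic, $\chi$ extends holomorphically to $C\times\C$.

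Let $c_0$ be a point at infinity of $C$, with local parameter $u$. Let $v$ be the order of vanishing in $u$ on $\C(C)(\a,x)$ and on $\C(C)(x)$. Let $M$ be the module over $\C(C)(\a,x)$ defined by the family. Since $h(n)\neq0$ in $\C(C)$ for $n\geq n_0$, all the $M(n)$ with $n\geq n_0$ are isomorphic to $M(n_0)$. The latter has a block triangular matrix whose diagonal blocks do not depend on $c$. Conjugating by a diagonal matrix of powers of $u$ makes this matrix $v$-integral. So every $M(n)$, $n\geq n_0$, has a $\nabla$-stable lattice for $v$.

Choose a cyclic vector of $M$, with coefficients $b_i$ as in Lemma \ref{lem:cyclic}. For all but finitely many $n$ it specializes to a cyclic vector of $M(n)$, and $v(b_i|_{\a=n})=v(b_i)$. By the lemma, $v(b_i)\geq0$ for all $i$. Thus $M$ has a matrix $A'$ whose entries have no pole along $c=c_0$.

Let $a$ be outside a suitable finite set. Then the change of basis from $A$ to $A'$ can be specialized at $\a=a$, and $A'$ is regular at $(c_0,a,x)$ for all but finitely many $x$. Represent $\gamma$ by a loop that avoids these values of $x$. A rational change of basis does not affect traces of monodromy, so $\chi(c,a)$ is bounded as $c\to c_0$. Since $C$ has finitely many points at infinity, $\chi(\cdot,a)$ is constant for all but finitely many $a$, and hence for all $a$.
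\end{proof}

\section{The Mellin transform}\label{sec:mellin}

In this section we relate $\s$-structures to connections on a surface. The underlying dictionary is the algebraic Mellin transform of \cite{LS91}.

\subsection{The algebraic correspondence}

Set $F=k(x)$ and let
$$R=F[t,t^{-1}]\langle\a\rangle,\qquad \a t=t(\a+1),\qquad \cD=R\langle\de\rangle,$$
where $\de$ commutes with $t$ and $\a$. A module $M$ with a $\s$-structure is a $\cD$-module through $t=\tau^{-1}$ and $\de=\nabla$. An integrable connection $\cN$ over $k(x,t)$ is a $\cD$-module through $\a=t\partial_t$.

\begin{lemma}\label{lem:socle}
Let $P$ be $F[\a]$ or $F[t,t^{-1}]$, with field of fractions $Q$. Let $E\neq0$ be a $\cD$-module which is a finite dimensional $Q$-vector space and has no non-trivial $\cD$-stable subspace. Then $E$ contains a unique simple $\cD$-submodule $N$. It spans $E$ and has finite length over $R$.
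\end{lemma}
\begin{proof}
Each element of $E$ is killed by a non-zero element of $R$, so finitely generated $R$-submodules have finite length. An $R$-submodule spans $E$ if and only if the quotient is $P$-torsion, and this property is stable under finite intersections. So there is a smallest spanning $R$-submodule $N$, and it has finite length. The map $N\to E/N$ induced by $\de$ is $R$-linear. Its image is $P$-torsion, so its kernel spans $E$ and equals $N$. Thus $N$ is a $\cD$-module. Every non-zero $\cD$-submodule spans $E$ and hence contains $N$.
\end{proof}

Conversely, let $N$ be a simple $\cD$-module of finite length over $R$. Its $P$-torsion is a $\cD$-submodule. So either $Q\otimes_PN=0$, or $N$ is the simple submodule of $Q\otimes_PN$ given by the lemma. We can therefore pass from $(M,\tau)$ to $\cN=F(t)\otimes N$, and back from $\cN$ to $(M,\tau)=F(\a)\otimes N$. Each determines the other when both are non-zero.

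For $b\in k$, let $\ord_b(\tau)$ be the sum of the orders of $\det B$ at the points $\a\in b+\Z$. A change of basis multiplies $\det B$ by an element of the form $\s(g)/g$, so this number is well defined.

\begin{lemma}\label{lem:ord}
Let $N$ be the simple submodule of $(M,\tau)$. Suppose that $N$ is generated over $R$ by elements each of which is killed by an operator $\sum_{i=0}^dt^ip_i(\a)$ such that $p_0$ and $p_d$ have no zero in $b+\Z$. Then $\ord_b(\tau)=0$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the principal ideal domain obtained from $F[\a]$ by inverting all polynomials with no zero in $b+\Z$. The given relations show that $\Lambda\otimes N$ is finitely generated over $\Lambda$, hence free. Since $\tau$ is bijective on it, $\det B$ is a unit of $\Lambda$ in a suitable basis.
\end{proof}

\subsection{The topological correspondence}\label{subsec:top}

Let $\Sigma\subset U\times\Gm$ be a closed subscheme which is finite and \'etale over $U$. Let $j\colon T\hookrightarrow U\times\Gm$ be the inclusion of its complement, and let $\pi\colon U\times\Gm\to U$ be the projection. A local system on $T$ is \emph{ramified} if its monodromy around some component of $\Sigma$ is non-trivial. We write $\cK_a$ for the rank one local system spanned by $t^a$.

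Let $\cL$ be irreducible and ramified. The sheaves $R^i\pi_!j_*\cL$ are local systems, and they vanish for $i\neq1$. For $i=2$ this is because the invariants of the fundamental group of a fiber in $\cL^\vee$ form a proper, hence zero, sub-local system. We set
$$\Phi(\cL)=\text{the semisimplification of }R^1\pi_!j_*\cL.$$

An irreducible local system $\cL$ on $T$ defines a regular connection $\cN$, and so, by the previous subsection, a module with $\s$-structure $M(\cL)=F(\a)\otimes N$ over $\C(\a,x)$.

\begin{prop}\label{prop:mellin}
The module $M(\cL)$ is non-zero if and only if $\cL$ is ramified. In this case it is Fuchsian and non-singular on $U$, and
$$\cV_a(M(\cL))\simeq\Phi(\cL\otimes\cK_a)\quad\text{for all }a\in\C.$$
The trace of every $\gamma\in\pi_1(U)$ on $\Phi(\cL\otimes\cK_a)$ is a Laurent polynomial in $e^{2\pi ia}$.
\end{prop}
\begin{proof}
Let $N_U$ be the intermediate extension of the connection to $U\times\Gm$. It is a simple regular holonomic module whose de Rham complex is a shift of $j_*\cL$, and $N=F\otimes_{\cO(U)}N_U$. The direct image under $\pi$ of its twist by $\cK_a$ is the complex $\a-a\colon N_U\to N_U$. The Riemann--Hilbert correspondence commutes with direct images \cite[Ch.~7]{HTT08}. So $N_U/(\a-a)N_U$ is the regular connection on $U$ with local system $R^1\pi_*j_*(\cL\otimes\cK_a)$.

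Let $a$ be generic for a countable field of definition of $N_U$, and such that $1$ is not an eigenvalue of the monodromy of $\cL\otimes\cK_a$ at $t=0$ or $t=\infty$. Then $N/(\a-a)N$ is the specialization of $M(\cL)$ at $a$. Moreover $R\pi_!=R\pi_*$ on $j_*(\cL\otimes\cK_a)$, with cohomology in degree one only. Its rank is the sum, over the points of a fiber of $\Sigma$, of the codimensions of the local invariants of $\cL$. With Remark \ref{rem:generic}, this proves the first two assertions, except that the isomorphism is so far only known for $a$ outside a countable set.

Now twist $\cL$ by the tautological character $\pi_1(\Gm)\to\C[q,q^{-1}]^\times$. The compactly supported cohomology of a fiber is computed by a finite complex of free $\C[q,q^{-1}]$-modules of finite rank. All its specializations have cohomology in degree one only. So its $H^1$ is a free module with an action of $\pi_1(U)$, compatible with specialization. This gives the last assertion. The traces on the two sides of the isomorphism are entire functions of $a$, so they agree everywhere.
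\end{proof}

\begin{lemma}\label{lem:twists}
Let $M$ be absolutely irreducible. There are only countably many irreducible quasi-unipotent local systems $\cL$ on $T$ such that $M(\cL)\simeq M$ as differential modules.
\end{lemma}
\begin{proof}
Each such $\cL$ gives a $\s$-structure on $M$, which determines $\cL$. Fix one of them, $\tau$. Any other is $\rho\tau$ with $\rho\in\End(M)^\times=\C(\a)^\times$.

Write the minimal differential operator over $F(t)$ of an element of $N\subset\cN$ as $\sum_{i=0}^dt^ip_i(\a)$. Then $p_0$ and $p_d$ are its indicial polynomials at $0$ and $\infty$, so their roots are rational. By Lemma \ref{lem:ord}, $\ord_b(\tau)=\ord_b(\rho\tau)=0$ for $b\notin\Q$. Hence $\rho=c\rho_0\,\s(g)/g$, where $c\in\C^\times$, $g\in\C(\a)^\times$, and $\rho_0$ is a quotient of monic polynomials with rational roots.

There are countably many $\rho_0$. The factor $\s(g)/g$ does not change the isomorphism class of $(M,\rho\tau)$. Changing $c$ rescales $t$, and the ramification locus of $\cL$ in $U\times\Gm$ is non-empty and contained in $\Sigma$. So for each $\rho_0$ only finitely many $c$ occur.
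\end{proof}

\section{The $G$-function of a contiguous family}\label{sec:G}

In this section $k=\Qb$, and $M$ is Fuchsian and $\s$-integrable, with $\cV_0$ of geometric origin. We prove that a module closely related to $M$ is of the form $M(\cL)$ with $\cL$ quasi-unipotent.

\subsection{Uniform $p$-adic estimates}

For a system of rank $r$ over $E(x)$, with $E$ a number field, define matrices $G_j$ by $\de^j(y)=G_jy$. For a finite place $v$, let $|\cdot|_v$ be the Gauss norm, normalized for the product formula, and let
$$R_v=\min\bigl(1,\liminf_j|G_j/j!|_v^{-1/j}\bigr)$$
be the generic radius of convergence. It is positive and depends only on the differential module. It is the minimum of the radii of the composition factors. The system is a \emph{$G$-operator} if $\sum_v\log(1/R_v)<\infty$. We use two results.
\begin{itemize}
\item Gauss--Manin connections are $G$-operators \cite[Ch.~V, Appendix]{And89}.
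\item With $d_j=\operatorname{lcm}(1,\dots,j)$, the Dwork--Robba estimate \cite[Ch.~IV, \S3]{DGS94} gives
$$|G_j/j!|_v\leq R_v^{-j}\,|d_j|_v^{1-r}\max_{0\leq i<r}|G_i|_v.$$
\end{itemize}

Take a basis of $M$ as in Lemma \ref{lem:spec}, defined over $E$. Choose $f$ and $h\in E[\a]$ so that $fhA$ is a polynomial matrix, and choose $n_0\geq1$ so that $h(n)\neq0$ and $B(n,x)^{\pm1}$ are defined for $n\geq n_0$. The systems $M(n)$, $n\geq n_0$, are isomorphic, so they have the same radii $R_v$. Their composition factors are factors of a Gauss--Manin connection, so $\sum_v\log(1/R_v)<\infty$. The matrices $(fh)^jG_j$ are polynomial in $\a$ and $x$. Therefore
\begin{equation}\label{eq:DR}
\bigl|h(n)^{r-1}G_j(n,x)/j!\bigr|_v\leq C_v\,R_v^{-j}\,|d_j|_v^{1-r}\qquad(n\geq n_0,\ j\geq0),
\end{equation}
where the constants $C_v\geq1$ do not depend on $n$ or $j$, and almost all of them are $1$.

\begin{prop}\label{prop:padic}
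\begin{enumerate}
\item For every $a\in\Q$, $M_a$ is a $G$-operator.
\item Suppose that $f(0)\neq0$, and let $Y(n,x)$ be the fundamental matrix of $M(n)$ with $Y(n,0)=I$. There is a $C$ such that, for every $s\geq1$, the coefficients of $x^j$ in $h(n)^{r-1}Y(n,x)$, for all $j\leq s$ and all $n\geq n_0$, have a common denominator at most $C^s$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By periodicity we may assume that $h(a)\neq0$. For almost all $v$ the number $a$ is a $v$-adic limit of integers $n\geq n_0$. Then \eqref{eq:DR} holds at $a$, so the radius of $M(a)$ at $v$ is at least $R_v$.

(ii) The coefficient of $x^j$ in $Y(n,x)$ is $G_j(n,0)/j!$. Since $f^jG_j$ is polynomial in $x$, we have $|G_j(n,0)|_v\leq(|f|_v/|f(0)|_v)^j|G_j(n,x)|_v$. Insert this in \eqref{eq:DR}, sum the logarithms of the bounds over $v$, and use $\log d_s=O(s)$.
\end{proof}

\subsection{The generating series}

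A series $\sum c_{jn}x^jt^n$ with coefficients in a number field is a \emph{$G$-function} if it satisfies two conditions. Its derivatives span a finite dimensional space over $\Qb(x,t)$. And there is a $C$ such that, for all $s\geq1$, the $c_{jn}$ with $j+n\leq s$ have all their conjugates bounded by $C^s$ and have a common denominator at most $C^s$.

\begin{thm}[\cite{DV01}, \cite{AB97}, \cite{Kat70}]\label{thm:chud}
The connection over $\Qb(x,t)$ generated by a $G$-function is regular and has quasi-unipotent monodromy.
\end{thm}

Indeed, it is a $G$-connection by Di Vizio's theorem, and $G$-connections are regular with rational exponents by the theorem of Katz, in the form given by Andr\'e and Baldassarri.

Assume now that $M$ is absolutely irreducible. Let $P$ be the change of basis to the basis of Proposition \ref{prop:growth}, with new matrix $A'$. After a translation in $x$, we may assume that $0\in U$ and that $\a^{-1}A'$ and $\a^{-c}P^{\pm1}$, for some $c$, are regular at $(\a,x)=(\infty,0)$. By Gronwall's inequality, after increasing $n_0$, there are $C$ and $\varepsilon>0$ such that, in every complex embedding of $E$,
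\begin{equation}\label{eq:arch}
\|Y(n,x)^{\pm1}\|\leq C^n\qquad(n\geq n_0,\ |x|\leq\varepsilon).
\end{equation}

A $\s$-structure on $M$ can be multiplied by an arbitrary function of $\a$, so we cannot expect it to have good arithmetic properties. The following device removes this ambiguity. Let $S=\PP^1\smallsetminus U$, and choose a M\"obius transformation $g$ over $\Qb$ with $g(0)=0$ and $S\cap g^{-1}(S)=\emptyset$. Set
$$M^\sharp=\Hom(g^*M,M),\qquad\text{so that}\qquad\cV_a(M^\sharp)=\cV_a\otimes g^*\cV_a^\vee.$$

\begin{rem}\label{rem:recover}
For a non-empty open $U'\subset U\cap g^{-1}(U)$, the map $\pi_1(U')\to\pi_1(U)\times\pi_1(g^{-1}(U))$ is surjective, because the loops around $S$ die in the second factor and normally generate the first. So for a semisimple $\cV$ of rank $r$ on $U$, the restriction of $\cV\otimes g^*\cV^\vee$ to the kernel of the second projection is $\cV^{\oplus r}$. In particular $\cV\otimes g^*\cV^\vee$ determines $\cV$, and it is irreducible if $\cV$ is. By Remark \ref{rem:generic}, $M^\sharp$ is absolutely irreducible.
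\end{rem}

\begin{thm}\label{thm:surface}
There are an open set $U'\subset U\cap g^{-1}(U)$ and a surface $T\subset U'\times\Gm$ as in Section \ref{subsec:top}, both defined over $\Qb$, and an irreducible, ramified, quasi-unipotent local system $\cL$ on $T$, such that
$$\cV_a\otimes g^*\cV_a^\vee\simeq\Phi(\cL\otimes\cK_a)\quad\text{on }U',\text{ for all }a\in\C.$$
\end{thm}
\begin{proof}
View the elements of $M^\sharp$ as matrices $m$. It has the $\s$-structure $\tau(m)=B^{-1}\s(m)\,g^*B$. Set $\rho=(4\a+2)/(\a+1)$. If the simple submodule $N$ for a $\s$-structure is $F[t]$-torsion, then $\ord_0$ of that structure vanishes by Lemma \ref{lem:ord}. Since $\ord_0(\rho\tau)\neq\ord_0(\tau)$, we can choose $\tau'\in\{\tau,\rho\tau\}$ such that $\cN=F(t)\otimes N$ is non-zero. Put $u_n=1$ in the first case and $u_n=\binom{2n}{n}$ in the second, where $u_{n+1}=\rho(n)u_n$.

Let $Z(n,x)=Y(n,g(x))\,Y(n,x)^{-1}$. It is the horizontal section of $\Hom(M(n),g^*M(n))$ with $Z(n,0)=I$. From $Y(n+1,x)=B(n,x)Y(n,x)B(n,0)^{-1}$ and $g(0)=0$ we get
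$$Z(n+1,x)=B(n,g(x))\,Z(n,x)\,B(n,x)^{-1}.$$
Consequently
$$\varphi\colon M^\sharp\longrightarrow\Qb((x))((t))\big/\Qb((x))[t,t^{-1}],\qquad m\longmapsto\sum_{n\gg0}u_n\tr\bigl(Z(n,x)m(n,x)\bigr)t^n$$
is $\cD$-linear for the structure $\tau'$. Its kernel is a $\nabla$-stable $K$-subspace that does not contain $I$. So $\varphi$ is injective.

The module $\Hom(M,g^*M)$ satisfies the assumptions of this section, since geometric origin is stable under duals, pull-backs and tensor products. Applying Proposition \ref{prop:padic}(ii) to it, we find a non-zero polynomial $h_1(\a)$ such that the Taylor coefficients of order at most $s$ of all the $h_1(n)Z(n,x)$, $n\geq n_0$, have a common denominator at most $C^s$, after increasing $n_0$ and $C$. As $M^\sharp/N$ is $F[\a]$-torsion, there is a non-zero multiple $p\in\Qb[\a,x]$ of $h_1$ with $pI\in N$. Consider the lift
$$\Psi=\sum_{n\geq n_0}u_n\,p(n,x)\tr Z(n,x)\,t^n\in\Qb[[x,t]]$$
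of $\varphi(pI)$. It satisfies the condition on denominators for a $G$-function. It satisfies the condition on conjugates by \eqref{eq:arch} and Cauchy's inequalities.

Since $\cN$ is finite dimensional, $pI$ is killed by a non-zero operator in $\partial_t$ and by a non-zero operator in $\de$, both with coefficients in $F[t]$. Applied to $\Psi$, these operators give Laurent polynomials in $t$ whose coefficients satisfy linear differential equations over $F$. So $\Psi$ satisfies a linear differential equation over $F(t)$ in each of the two variables. Hence $\Psi$ is a $G$-function.

The module $\cD\Psi$ maps onto $\varphi(N)\simeq N$. So $\cN$ is a quotient of the connection generated by $\Psi$. By Theorem \ref{thm:chud} it is regular and quasi-unipotent. Choose $U'$ and $T$ so that $\cN$ extends to a connection on $T$, and let $\cL$ be its local system. The connection $\cN$ is irreducible over $\Qb$, hence over $\C$, so $\cL$ is irreducible. The module $N$ is a localization of the intermediate extension, whose formation commutes with the passage from $\Qb$ to $\C$. Thus $M(\cL)$ is the complexification of $M^\sharp$, and Proposition \ref{prop:mellin} concludes the proof.
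\end{proof}

\section{A finite set of local systems}\label{sec:finite}

In this section we fix a surface $T\subset U\times\Gm$ as in Section \ref{subsec:top}, a normal crossings compactification of $T$, and a smooth projective morphism $\psi\colon\mathcal X\to U$, all over $\Qb$. We also fix integers $\nu,m\geq1$, and we set $\cW=\bigoplus_iR^i\psi_*\C$.

\begin{defn}\label{def:Z}
Let $\cZ$ be the set of isomorphism classes of irreducible local systems $\cL$ of rank $\nu$ on $T$ such that
\begin{itemize}
\item[(Z1)] $\cL$ is ramified, and the eigenvalues of its local monodromies at infinity are $m$-th roots of unity;
\item[(Z2)] $\Phi(\cL\otimes\cK)$ is irreducible for some rank one local system $\cK$ on $\Gm$ with $\cK^{\otimes m}$ trivial;
\item[(Z3)] every constituent of $\Phi(\cL)$ occurs in $\cW$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:finite}
The set $\cZ$ is finite. It is stable under the automorphisms of the coefficient field $\C$, and its elements are defined over a number field.
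\end{prop}
\begin{proof}
By Proposition \ref{prop:mellin} and (Z3), Theorem \ref{thm:rigid} applies to the modules $M(\cL)$, $\cL\in\cZ$. So they give countably many families $(\cV_a)$.

By Burnside's theorem, a representation of rank $r$ is irreducible if and only if $\det(\tr(\gamma_i\gamma_j))\neq0$ for some $\gamma_1,\dots,\gamma_{r^2}$. For $\cV_a$ these determinants are Laurent polynomials in $e^{2\pi ia}$. So (Z2) implies that $\cV_a$ is irreducible outside a countable set of $a$. By Remark \ref{rem:generic} and the Riemann--Hilbert correspondence, $M(\cL)$ is absolutely irreducible, and the family $(\cV_a)$ determines it as a differential module. By Lemma \ref{lem:twists}, $\cZ$ is countable.

The action of $\pi_1(U)$ on $R^1\pi_!j_*\cL$ is obtained from the monodromy matrices of $\cL$ by finitely many operations of linear algebra. It therefore varies algebraically on the strata of a finite stratification of $\Hom(\pi_1(T),\Gl_\nu)$. Hence $\cZ$ is a constructible subset of the character variety, and a countable constructible set is finite. The conditions are invariant under automorphisms of $\C$, because $\cW$ is defined over $\Q$. So the traces of the elements of $\cZ$ lie in a number field, and the last assertion follows.
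\end{proof}

\subsection{Hodge structures}

A semisimple local system on a smooth quasi-projective variety carries a tame, purely imaginary pluriharmonic metric, with a Higgs field $\theta$. For $|\lambda|=1$, replacing $\theta$ by $\lambda\theta$ gives a new local system $\cL^\lambda$. We need the following part of the work of Simpson, Sabbah and Mochizuki.

\begin{thm}\label{thm:circle}
On every smooth connected quasi-projective variety, $\cL\mapsto\cL^\lambda$ is an action of the unit circle on the isomorphism classes of semisimple quasi-unipotent local systems. It has the following properties.
\begin{enumerate}
\item It commutes with direct sums, tensor products, duals and pull-backs. It preserves the rank, irreducibility and the eigenvalues of the local monodromies at infinity.
\item $\cL$ is fixed if and only if it underlies a polarizable complex variation of Hodge structure.
\item Let $D\subset U\times\PP^1$ be finite \'etale over $U$, let $\bar\jmath$ be the inclusion of its complement, and let $\bar\pi$ be the projection to $U$. For $\cL$ semisimple and quasi-unipotent on the complement, $R^1\bar\pi_*\bar\jmath_*\cL$ and the semisimplification of $(\bar\jmath_*\cL)|_D$ are semisimple and quasi-unipotent, and their formation commutes with the action.
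\end{enumerate}
\end{thm}

For (i) and (ii) see \cite[\S4]{Sim92}, \cite[Ch.~10]{Moc06} and \cite{Moc07}. Quasi-unipotence makes the residues of $\theta$ nilpotent, so the metric is also the purely imaginary metric of $\cL^\lambda$. Point (iii) is contained in the theory of polarizable twistor $\cD$-modules \cite{Sab05}, \cite{Moc07}, as follows. The twistor module of $\cL^\lambda$ is obtained from that of $\cL$ by rotating the twistor line, and this rotation commutes with projective direct images and with nearby cycles. The sheaf $(\bar\jmath_*\cL)|_D$ has a filtration whose graded pieces are the primitive parts of the unipotent nearby cycles, and these are again polarizable twistor modules. Quasi-unipotence is preserved by \cite{Kas81}. See \cite{DPS} for a direct treatment of direct images along families of curves.

\begin{prop}\label{prop:hodge}
For $\cL\in\cZ$ and $a\in\Q$, the local system $\Phi(\cL\otimes\cK_a)$ is quasi-unipotent and fixed by the circle.
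\end{prop}
\begin{proof}
Take $D=\Sigma\cup(U\times\{0,\infty\})$. For $\cL$ irreducible and ramified we have $\bar\pi_*\bar\jmath_*\cL=0$, and hence an exact sequence
$$0\to(\bar\jmath_*\cL)|_{t=0}\oplus(\bar\jmath_*\cL)|_{t=\infty}\to R^1\pi_!j_*\cL\to R^1\bar\pi_*\bar\jmath_*\cL\to0.$$
By Theorem \ref{thm:circle}(iii), $\cL^\lambda$ is ramified if $\cL$ is, and $\Phi$ preserves quasi-unipotence and commutes with the action. The $\cK_a$ with $a\in\Q$ and the constituents of $\cW$ underlie variations of Hodge structure, so they are fixed. Thus the circle preserves (Z1)--(Z3) and acts on the finite set $\cZ$. A divisible group acts trivially on a finite set. Therefore
$$\Phi(\cL\otimes\cK_a)^\lambda\simeq\Phi(\cL^\lambda\otimes\cK_a)\simeq\Phi(\cL\otimes\cK_a).\qedhere$$
\end{proof}

\subsection{Integrality}

The next proof follows the counting argument of \cite{EG18}. Conditions (Z2) and (Z3) take the place of cohomological rigidity.

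\begin{prop}\label{prop:integral}
Every $\cL\in\cZ$ is defined over the ring of integers of a number field. For every isomorphism $\C\simeq\Qb_\ell$, the resulting lisse sheaf on $T_{\Qb}$ has a finite Galois orbit. The same two statements hold for $\Phi(\cL\otimes\cK_a)$, $a\in\Q$.
\end{prop}
\begin{proof}
Fix a prime $\ell$ and an isomorphism $\C\simeq\Qb_\ell$. We first show that every element of $\cZ$ is $\ell$-adically bounded.

By Proposition \ref{prop:finite}, the elements of $\cZ$ are defined over $\cO_E[1/n]$ for a number field $E$ and an integer $n$. Fix a prime $\ell'\nmid n$ and an isomorphism $\C\simeq\Qb_{\ell'}$. Choose a prime $p\nmid\ell\ell'm$ at which $U$, $\Sigma$, $\psi$ and the compactification of $T$ have good reduction. We also require that $p$ does not divide the orders of the residual $\ell'$-adic monodromy groups of the elements of $\cZ$.

For $l\in\{\ell,\ell'\}$, let $\cZ_l$ be the set of classes of tame irreducible lisse $\Qb_l$-sheaves of rank $\nu$ on $T_{\overline\F_p}$ that satisfy (Z1)--(Z3), with $\cW_l=\bigoplus_iR^i\psi_*\Qb_l$ in place of $\cW$. The specialization map onto the tame fundamental group is surjective, respects inertia, and is bijective on prime-to-$p$ quotients. A tame lisse sheaf extends to the model of $T$ over the strict henselization at $p$. Since $D$ is \'etale over the model of $U$, the sheaf $R^1\pi_!j_*$ of this extension is lisse and commutes with base change \cite[Exp.~XIII]{SGA1}. So does $\cW_l$. We obtain injections $\cZ_l\hookrightarrow\cZ$, whose images consist of $l$-adically bounded local systems. By the choice of $p$, the map $\cZ_{\ell'}\to\cZ$ is bijective. It now suffices to construct an injection $\cZ_{\ell'}\hookrightarrow\cZ_\ell$.

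Frobenius permutes the finite set $\cZ_{\ell'}$. So, over a large finite field $\F_q$, each element extends to an irreducible lisse sheaf $\cL$ on $T_{\F_q}$ with determinant of finite order \cite[1.3]{Del80}. By \cite{Laf02} and \cite[Thm.~1.1]{Dri12}, $\cL$ is pure and has a companion $\cL^c$. This is an irreducible lisse $\Qb_\ell$-sheaf whose Frobenius polynomials correspond to those of $\cL$ under the chosen isomorphism $\Qb_{\ell'}\simeq\Qb_\ell$.

Taking companions is a bijection on irreducible Weil sheaves, compatible with constant twists and with extensions of $\F_q$. It therefore preserves geometric irreducibility and is injective on geometric isomorphism classes. It preserves tameness and the orders of the eigenvalues of the local monodromies, by \cite[Thm.~9.8]{Del73} applied to curves, as in \cite{EG18}. By Gabber's theorem \cite{Fuj02}, the intermediate extensions $j_*\cL$ and $j_*\cL^c$ have corresponding Frobenius polynomials at all points, including those of $\Sigma$. So $\cL^c$ satisfies (Z1).

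By the trace formula and the vanishing of $R^i\pi_!$ for $i\neq1$, the sheaves $\Phi(\cL\otimes\cK)$ and $\Phi(\cL^c\otimes\cK^c)$ are companions for every Kummer sheaf $\cK$ of order dividing $m$. So are the semisimplifications of $\cW_{\ell'}$ and $\cW_\ell$. After enlarging $\F_q$, all constituents of these sheaves are geometrically irreducible, and companions match them up. Hence $\cL^c$ satisfies (Z2) and (Z3). This gives the desired injection.

Since $\ell$ and the isomorphism were arbitrary, the traces of the elements of $\cZ$ are algebraic integers. By \cite[\S2]{Bas80} these elements are defined over a ring of integers. They thus give lisse $\Qb_\ell$-sheaves on $T_{\Qb}$. The absolute Galois group of a field of definition of our data preserves (Z1)--(Z3), so it permutes these finitely many sheaves. Both properties pass to $\Phi(\cL\otimes\cK_a)$, because $R^1\pi_!j_*$ can be formed with integral coefficients and commutes with the Galois action.
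\end{proof}

The last lemma is essentially due to Simpson \cite[Thm.~5]{Sim92}. For rank two compare \cite{CS08}.

\begin{lemma}\label{lem:ZVHS}
Let $\cV$ be a semisimple local system on a smooth connected quasi-projective variety over $\Qb$. Suppose that all eigenvalues of its monodromy are algebraic integers, and that all its conjugates under automorphisms of $\C$ are quasi-unipotent and fixed by the circle. Then $\cV$ is of integral Hodge type, and its constituents of rank at most two occur in the cohomology of abelian schemes over $\Qb$.
\end{lemma}
\begin{proof}
The circle permutes the constituents of each conjugate, so it fixes them. We may thus assume that $\cV$ is irreducible. By \cite{Bas80} it is defined over the ring of integers of a totally imaginary number field. Let $H$ be the underlying $\Z$-local system.

Then $H_\R$ is a direct sum of conjugates of $\cV$, regarded as real local systems. By Theorem \ref{thm:circle}(ii), we can give each conjugate a polarized complex variation with types $(p,1-p)$. This makes $H_\R$ a real variation of weight one, polarized by a flat alternating form $Q$. Choose a flat rational alternating form close to $Q$. It equals $Q(s\,\cdot,\cdot)=Q(\sqrt s\,\cdot,\sqrt s\,\cdot)$ for a flat self-adjoint $s$ close to the identity. Transporting the Hodge decomposition by $\sqrt s^{\,-1}$ makes $H$ a polarizable variation of $\Z$-Hodge structure.

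By Griffiths transversality, the indices $p$ that occur in an irreducible variation form an interval. In rank at most two we can therefore arrange that only the types $(1,0)$ and $(0,1)$ occur. Then $H$ comes from an abelian scheme \cite[4.4.3]{Del71}. Spreading out and specializing gives one over $\Qb$ with the same local system.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Point (iii) is Proposition \ref{prop:padic}(i). For the other points, assume first that $M$ is absolutely irreducible. Let $g$, $U'$, $T$ and $\cL$ be as in Theorem \ref{thm:surface}, so that
$$\cV_a\otimes g^*\cV_a^\vee\simeq\Phi(\cL\otimes\cK_a).$$
The left side is of geometric origin for $a=0$. So, after shrinking $U'$, condition (Z3) holds for some $\psi$. The left side is irreducible for generic $a$. The determinants in the proof of Proposition \ref{prop:finite} are Laurent polynomials, so it is also irreducible for some rational $a$. Hence $\cL\in\cZ$ for suitable $\nu$ and $m$.

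Let $a\in\Q$. By Proposition \ref{prop:integral} and Remark \ref{rem:recover}, the eigenvalues of the monodromy of $\cV_a$ are algebraic integers. So $\cV_a$ is $\ell$-adically bounded. Since $\cV_a\otimes g^*\cV_a^\vee$ determines $\cV_a$ and has a finite Galois orbit, (ii) holds.

Let $\cV$ be a conjugate of $\cV_a$ under an automorphism of $\C$. By Proposition \ref{prop:finite}, $\cV\otimes g^*\cV^\vee\simeq\Phi(\cL'\otimes\cK_{a'})$ with $\cL'\in\cZ$ and $a'\in\Q$. By Proposition \ref{prop:hodge} this local system is quasi-unipotent and fixed by the circle. As $g^*\cV$ is unramified at the points of $S$, it follows that $\cV$ is quasi-unipotent. By Theorem \ref{thm:circle}(i),
$$\cV^\lambda\otimes g^*(\cV^\lambda)^\vee\simeq\cV\otimes g^*\cV^\vee,$$
so $\cV^\lambda\simeq\cV$ by Remark \ref{rem:recover}. Lemma \ref{lem:ZVHS} gives (i) and (iv). By Proposition \ref{prop:mellin} and Remark \ref{rem:recover}, the traces of $\cV_a$ are Laurent polynomials in $e^{2\pi ia}$.

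For general $M$, take $d$ as in Lemma \ref{lem:irred} and use $\a/d$ as the parameter for the composition factors $M_i$. Then $\cV_a(M)=\bigoplus_i\cV_{a/d}(M_i)$, and the previous case applies to each $M_i$. This proves (i), (ii) and (iv). The traces are Laurent polynomials in $e^{2\pi ia/d}$, and by periodicity in $q=e^{2\pi ia}$.

Finally, let $\chi(q)=\sum c_jq^j$ be such a trace. Its values at roots of unity are algebraic integers. For all large $n$ we have $nc_j=\sum_{\zeta^n=1}\chi(\zeta)\zeta^{-j}$. Using $n$ and $n+1$, we see that $c_j$ is an algebraic integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pencil}]
Let $X$ be the variety and let $\mathcal E_s$ be the semisimplified monodromy of $\nabla(s)$. All $\nabla(s)$ are regular singular \cite[\S3]{EVb}. The traces of $\mathcal E_s$ are entire, $\Z^l$-periodic and of exponential type, so they are Laurent polynomials in the $e^{2\pi is_j}$ (cf.\ \cite[\S2]{EVa}).

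By the Lefschetz theorem there is a smooth curve $C\subset X$ over $\Qb$ such that $\pi_1(C)\to\pi_1(X)$ is surjective and the closure of $C$ meets every boundary component of a normal crossings compactification transversally. After shrinking $C$, choose a finite \'etale map $\phi\colon C\to U$ onto an open subset of the affine line.

Fix $s\in\Q^l$ and write $s=a_1w$ with $a_1\in\Q$ and $w\in\Z^l$. Let $M$ be the semisimplification of the differential module $\phi_*(\nabla(\a w)|_C)$ over $\Qb(\a,x)$. It is Fuchsian. For generic $a$, the systems $M(a)$ and $M(a+1)$ are semisimple and have the same monodromy traces, so they are isomorphic. By Remark \ref{rem:generic}, $M$ is $\s$-integrable. Comparing traces gives $\cV_a(M)\simeq\phi_*(\mathcal E_{aw}|_C)$ for all $a$. For $a=0$ this local system has finite monodromy, so Theorem \ref{thm:main} applies to $M$.

Now $\mathcal E_s|_C$ is a direct summand of $\phi^*\cV_{a_1}(M)$. So it is of integral Hodge type, and it has a finite Galois orbit. In particular its eigenvalues are algebraic integers, and all its conjugates are quasi-unipotent and fixed by the circle. By the choice of $C$ and Theorem \ref{thm:circle}(i), these properties and the finiteness of the Galois orbit also hold for $\mathcal E_s$. Lemma \ref{lem:ZVHS} gives (i) and (iv). The coefficients of the traces are algebraic integers by averaging over roots of unity, as before.
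\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
Extend $\s$ to $K'=\overline{\Q(\a)}(x)$, and let $Y$ be a fundamental matrix in a $\s$-Picard--Vessiot extension. The $\s$-dimension of the $\s$-Galois group is the $\s$-transcendence degree of this extension \cite[\S2]{DHW14}. So, by assumption, a transcendence basis of $K'(Y)$ over $K'$ is transformally dependent. By the criterion for almost simple groups in \cite[Introduction and \S6]{DHW17}, there are then $d\geq1$ and a non-zero matrix $B$, algebraic over $K'$, with $\de(B)+BA=\s^d(A)B$.

Since $\mathcal G$ is connected, both systems remain irreducible over the algebraic closure of $K'$. So $B$ is invertible and unique up to a constant factor. Conjugation by $B$ is therefore defined over $K'$. Hence $\End(M)$ is $\s^d$-integrable over $K'$, and thus over $\Qb(\a,x)$. Theorem \ref{thm:main} applies to it with the parameter $\a/d$.
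\end{proof}

\end{document}
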